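\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\title[Eigenvector angles by a union bound]{Eigenvector angles of non normal random matrices by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Benaych-Georges and Zeitouni on the sub-Gaussian tail of the rescaled inner product of two eigenvectors of a complex matrix with density $\propto\me^{-n\Tr V(M^*M)}$. The hypotheses and constants are unchanged. Once one eigenvalue has been split off, the rest of the first row is the midpoint of two explicit Gaussian vectors, and the theorem follows by a union bound. We also recover their limit theorem for the Ginibre ensemble, without the local circular law.
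\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
Fix $n\ge2$, $\alpha>0$ and a function $V:[0,\infty)\to\R$, and assume that
\begin{equation}\label{hyp}
\phi(x):=V(x^2)-\frac\alpha2x^2\quad\text{is convex on $\R$.}
\end{equation}
We consider a random $n\times n$ complex matrix $X$ whose density with respect to Lebesgue measure is
\begin{equation}\label{law}
\propto\me^{-n\Tr V(M^*M)}.
\end{equation}
Given $z,z'\in\C$, call $\lambda$ the eigenvalue of $X$ nearest to $z$, and $\lambda'$ the nearest to $z'$ among the remaining ones. Almost surely the eigenvalues are simple and there are no ties (Remark \ref{null}). With $\bv,\bv'$ corresponding unit eigenvectors, set
\[
Y:=n|\lambda'-\lambda|^2\,\frac{|\langle\bv,\bv'\rangle|^2}{1-|\langle\bv,\bv'\rangle|^2}.
\]
The purpose of this note is to give a short proof of the main result of \cite{BZ}.

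\begin{Th}[{\cite[Theorem 1.1]{BZ}}]\label{main}
For every $\delta>0$,
\[
\p(Y\ge\delta)\le2\exp\left(-\frac\alpha2\delta\right).
\]
\end{Th}

The proof is self-contained. Besides the singular value decomposition, it uses only the change of variables formula and Jensen's inequality.

The second theorem of \cite{BZ} describes several eigenvectors of a Ginibre matrix at once. We prove it with the separation $n^\varepsilon$ required there replaced by any sequence tending to infinity. Inner products are conjugate linear in the first argument, and a \emph{standard complex Gaussian vector} in $\C^m$ has density $\pi^{-m}\me^{-\|\xi\|^2}$.

\begin{Th}\label{ginibre}
Take $V(x)=x$ and fix $k\ge2$. Let $z_1,\ldots,z_k$ be points of the closed unit disk, which may vary with $n$, such that
\begin{equation}\label{sep}
\sqrt n\min_{i<j}|z_j-z_i|\longrightarrow\infty.
\end{equation}
Denote by $\lambda_i$ the eigenvalue nearest to $z_i$ and by $\bv_i$ a corresponding unit eigenvector. If $\theta_1,\ldots,\theta_k$ are independent uniform angles, independent of $X$ and the $\bv_i$, then
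\[
\left(\sqrt n(\lambda_j-\lambda_i)\langle\me^{\ii\theta_i}\bv_i,\me^{\ii\theta_j}\bv_j\rangle\right)_{1\le i<j\le k}
\]
converges in law, as $n\to\infty$, to a standard complex Gaussian vector.
\end{Th}

\subsection{Background}
Eigenvector overlaps in the Ginibre ensemble were analyzed by Mehlig and Chalker \cite{CM} through the Schur form, and the law of the angle between two Ginibre eigenvectors appears in \cite[Appendix B]{BD}. For matrices with i.i.d.\ entries, the decay of overlaps with the distance between the eigenvalues is established in \cite{CEX} by resolvent methods.

For general $V$, the only earlier proof of Theorem \ref{main} that we know of is the one in \cite{BZ}. It first derives the joint density of the whole Schur form, by parametrizing the unitary group and ordering the entire spectrum. Klein's lemma then shows that the strictly upper triangular part is uniformly log-concave given the diagonal. This yields a logarithmic Sobolev inequality, and Herbst's argument converts it into a tail bound.

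From \cite{BZ} we keep the expression of $Y$ as the squared modulus of a rescaled off-diagonal entry, and the idea of combining convexity with a phase symmetry. The difference is that we split off a single eigenvalue and put the remaining block in \emph{singular value} form instead of triangular form. The phase of each off-diagonal entry of the first row can then be changed separately. Convexity therefore reduces to monotonicity in each modulus, which can be handled one variable at a time. Neither the full Schur density nor any functional inequality is needed.

The tools have the following antecedents. Splitting off one eigenvalue is the partial Schur decomposition, see \cite{EKS,Fyo,MO}. The convexity in Lemma \ref{convex} is classical, see \cite{Lewis}, and is the form of Klein's lemma used in \cite{BZ}. Averages of two dependent Gaussian vectors are studied by Song \cite{Song}. His Lemma 2.4, proved by It\^o calculus, combined with Caffarelli's contraction theorem, represents every centered $1$-uniformly log-concave vector as such an average; see \cite[Section 2]{HST}. In our situation the phase symmetries make a direct formula available, built on Rosenblatt's transformation \cite{Ros}. For Theorem \ref{ginibre} we follow the back substitution of \cite{BZ}, and replace the local circular law by Chebyshev's inequality.

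\subsection{An extension}
Since only monotonicity is used, the argument also applies to potentials for which \eqref{hyp} fails.

\begin{propo}\label{ext}
Let $V:(0,\infty)\to\R$ be such that \eqref{law} is integrable. Theorem \ref{main} remains true if \eqref{hyp} is replaced by the convexity of $t\mapsto\phi(\me^t)$ on $\R$.
\end{propo}

This condition follows from \eqref{hyp}, because an even convex function is nondecreasing on $[0,\infty)$. It also covers $V(x)=x+x^{1/4}$ and $V(x)=x-c\log x$ for $c>0$, both with $\alpha=2$. We do not address the conjecture of \cite{BZ} on the limit law of $Y/\E Y$.

\section{Proofs}

We rely on three short lemmas, which are proved in the appendix. Writing $s_1(M)\ge\cdots\ge s_n(M)$ for the singular values of $M$, put $F(M):=\sum_i\phi(s_i(M))$, so that
\begin{equation}\label{split}
\Tr V(M^*M)=\frac\alpha2\Tr M^*M+F(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
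By Lemma \ref{deflate}, $X$ is unitarily similar to
\[
T=\begin{pmatrix}\lambda&r\\0&C\end{pmatrix},
\]
where, given $(\lambda,C)$, the row $r\in\C^{n-1}$ has density $\propto\me^{-n\Tr V(T^*T)}$. We condition on $(\lambda,C)$ from now on. This fixes $\lambda'$, the eigenvalue of $C$ nearest to $z'$, and we choose a unit vector $u$ with $Cu=\lambda'u$. The vectors $\binom10$ and $\binom{ru}{(\lambda'-\lambda)u}$ are eigenvectors of $T$ for $\lambda$ and $\lambda'$. Hence
\[
|\langle\bv,\bv'\rangle|^2=\frac{|ru|^2}{|ru|^2+|\lambda'-\lambda|^2},\qquad\text{that is,}\qquad Y=n|ru|^2.
\]

Write $C=PDQ^*$ with $P,Q$ unitary and $D$ diagonal, and set
\[
\beta:=\sqrt{\alpha n/2},\qquad\xi:=\beta\,rQ,\qquad w:=Q^*u.
\]
Then $\|w\|=1$ and $\frac\alpha2Y=|\xi w|^2$. The matrix $T$ has the same singular values as
\[
T_\xi:=\diag(1,P^*)\,T\,\diag(1,Q)=\begin{pmatrix}\lambda&\xi/\beta\\0&D\end{pmatrix},
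\]
so by \eqref{split} the density of $\xi$ is $\propto\me^{-\|\xi\|^2}\me^{-nF(T_\xi)}$.

Conjugating $T_\xi$ by diagonal unitary matrices changes the phases of the $\xi_j$ arbitrarily, and leaves $\lambda$ and $D$ in place. Thus $F(T_\xi)$ depends only on $|\xi_1|,\ldots,|\xi_{n-1}|$. By Lemma \ref{convex} it is convex in $\xi$. As an even convex function is nondecreasing on $[0,\infty)$, we conclude that
\begin{equation}\label{mono}
F(T_\xi)\text{ is a nondecreasing function of each }|\xi_j|.
\end{equation}
Lemma \ref{midpoint} now gives $\xi=\frac12(G^++G^-)$, where $G^+$ and $G^-$ are standard complex Gaussian vectors. Each of $|G^+w|^2$ and $|G^-w|^2$ is exponential with mean one, and $|\xi w|\le\max_\pm|G^\pm w|$. Therefore
\[
\p(Y\ge\delta\mid\lambda,C)\le\sum_\pm\p\left(|G^\pm w|^2\ge\frac{\alpha\delta}2\;\Big|\;\lambda,C\right)=2\me^{-\alpha\delta/2}.
\]
It remains to take expectations.
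\end{proof}

We turn to the Ginibre ensemble. The next two lemmas assume the setting of Theorem \ref{ginibre}, with $z_i:=z_k$ for $i>k$. The first is a version of a classical fact.

\begin{lem}\label{triangular}
The matrix $X$ is unitarily similar to an upper triangular matrix $[t_{ij}]$, a measurable function of $X$, such that $t_{ii}$ is the nearest to $z_i$ among $t_{ii},\ldots,t_{nn}$ for every $i$, and $(\sqrt n\,t_{ij})_{i<j}$ is a standard complex Gaussian vector.
\end{lem}

\begin{proof}
We prove this by induction on $d$, for all choices of points and all $d\times d$ matrices with density $q(M)\me^{-n\Tr M^*M}$, where $q$ depends only on the spectrum. The case $d=1$ is trivial. For $d\ge2$, apply Lemma \ref{deflate} with $z=z_1$. The density factorizes: $\sqrt n\,r$ is standard Gaussian and independent of $(\lambda,C)$, and given $\lambda$, the density of $C$ is again of the above type. Triangularize $C$ by the induction hypothesis with $z_2,\ldots,z_d$, using a unitary matrix $U'$ that depends only on $(\lambda,C)$. This replaces $r$ by $rU'$, which has the same law as $r$ and is still independent of $(\lambda,C)$.
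\end{proof}

\begin{lem}\label{hole}
Let $R:=\frac13\sqrt n\min_{i<j\le k}|z_j-z_i|$. With probability tending to one, $\sqrt n|\lambda_i-z_i|\le R$ for all $i\le k$.
\end{lem}

\begin{proof}
By Ginibre's formula \cite{Gin}, the $p$-point correlation function of the eigenvalues of $\sqrt nX$ is $\det[K(\zeta_a,\zeta_b)]_{a,b\le p}$, where
\[
K(\zeta,\zeta')=\frac1\pi\,\me^{-(|\zeta|^2+|\zeta'|^2)/2}\sum_{\ell<n}\frac{(\zeta\overline{\zeta'})^\ell}{\ell!}.
\]
The number $N$ of these eigenvalues in the disk $B$ of center $\sqrt n\,z_i$ and radius $R$ thus satisfies $\operatorname{Var}N=\E N-\iint_{B\times B}|K|^2\le\E N$. For $|\zeta|\le\sqrt n$,
\[
\pi K(\zeta,\zeta)=\p\big(\mathrm{Poisson}(|\zeta|^2)<n\big)\ge\p\big(\mathrm{Poisson}(n)<n\big)\ge c
\]
for an absolute constant $c>0$, since the last probability is positive and tends to $1/2$. As $R\le\sqrt n$, the set $B\cap\{|\zeta|\le\sqrt n\}$ contains a disk of radius $R/2$, so $\E N\ge cR^2/4$. Chebyshev's inequality gives $\p(N=0)\le4/(cR^2)$, which tends to zero by \eqref{sep}.
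\end{proof}

\begin{proof}[Proof of Theorem \ref{ginibre}]
Here $o(1)$ denotes a quantity tending to zero in probability. Take $[t_{ij}]$ from Lemma \ref{triangular}, and put $g_{ij}:=\sqrt n\,t_{ij}$ and $\mu_i:=\sqrt n\,\lambda_i$. We may work on the event of Lemma \ref{hole}. There $|\mu_j-\mu_i|\ge R$ for $i<j\le k$. In particular the $\lambda_i$ are distinct, so $t_{ii}=\lambda_i$ for $i\le k$.

For $j\le k$, let $\bw_j$ be the eigenvector of the triangular matrix for $\lambda_j$ with $\bw_j(j)=1$ and $\bw_j(\ell)=0$ for $\ell>j$. Its other coordinates solve
\[
(\mu_j-\mu_\ell)\bw_j(\ell)=g_{\ell j}+\sum_{\ell<p<j}g_{\ell p}\bw_j(p),\qquad\ell<j.
\]
Since $R\to\infty$, descending induction on $\ell$ shows that
\[
(\mu_j-\mu_\ell)\bw_j(\ell)=g_{\ell j}+o(1)\qquad\text{and}\qquad\bw_j(\ell)=o(1),\qquad\ell<j.
\]
Consequently $\|\bw_j\|=1+o(1)$ and, for $i<j$,
\begin{align*}
(\mu_j-\mu_i)\langle\bw_i,\bw_j\rangle
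&=(\mu_j-\mu_i)\bw_j(i)+\sum_{\ell<i}\big[(\mu_j-\mu_\ell)-(\mu_i-\mu_\ell)\big]\overline{\bw_i(\ell)}\,\bw_j(\ell)\\
&=g_{ij}+o(1).
\end{align*}
The unitary similarity sends $\bw_i/\|\bw_i\|$ to $\bv_i$ up to a phase, which can be absorbed in $\theta_i$. The array in the theorem is then $(\me^{\ii(\theta_j-\theta_i)}g_{ij}+o(1))_{i<j\le k}$, with the $\theta_i$ independent of the $g_{ij}$. Independent phases do not alter the law of a standard complex Gaussian vector, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
In the proof of Theorem \ref{main}, hypothesis \eqref{hyp} served only to obtain \eqref{mono}. For $p\le n$, the product $s_1(T_\xi)\cdots s_p(T_\xi)$ is the operator norm of the matrix of $p\times p$ minors of $T_\xi$. These minors are affine in $\xi$, because $\xi$ occupies a single row. The product is therefore convex in $\xi$. It depends only on the moduli $|\xi_j|$, so it is nondecreasing in each of them. For $p=n$ it equals $|\lambda\det C|$, which does not depend on $\xi$ and is almost surely nonzero.

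We now use the majorization inequality \cite[Theorem 108]{HLP}: if $x,y\in\R^n$ have nonincreasing entries and $\sum_{i\le p}x_i\le\sum_{i\le p}y_i$ for all $p$, with equality for $p=n$, then $\sum_i\psi(x_i)\le\sum_i\psi(y_i)$ for every convex $\psi:\R\to\R$. Applied to $\psi(t)=\phi(\me^t)$ and the logarithms of the singular values, it gives \eqref{mono}.
\end{proof}

\section{Appendix}

\subsection{Splitting off one eigenvalue}

\begin{rmk}\label{null}
Fix $z\in\C$. The $d\times d$ matrices $M$ with any of the following properties form a Lebesgue null set.
\begin{itemize}
\item \emph{$M$ has a multiple eigenvalue.} The discriminant then vanishes.
\item \emph{$M$ has an eigenvector whose first coordinate is zero.} The determinant formed by the first rows of $I,M,\ldots,M^{d-1}$ then vanishes, and this polynomial is nonzero at the shift matrix.
\item \emph{Two distinct eigenvalues of $M$ are equidistant from $z$.} For any $M_0$, this happens for $M_0+\zeta I$ only when $\zeta$ lies on finitely many real lines, and Fubini's theorem applies.
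\end{itemize}
\end{rmk}

For $d\ge2$, let $\mathcal T_z$ be the open set of block matrices $T=\left(\begin{smallmatrix}\lambda&r\\0&C\end{smallmatrix}\right)$ of size $d$ in which the scalar $\lambda$ is strictly nearer to $z$ than every eigenvalue of $C$. Note that this puts no constraint on $r$.

\begin{lem}\label{deflate}
Let $M$ be a random $d\times d$ matrix whose density $\rho$ is invariant under unitary conjugation. Almost surely $M=UTU^*$, where $U$ is a unitary matrix depending measurably on $M$, and $T\in\mathcal T_z$ has density $\propto|\det(\lambda I-C)|^2\rho(T)$ with respect to $\ud\lambda\,\ud r\,\ud C$.
\end{lem}

\begin{proof}
For $x\in\C^{d-1}$, let $U_x$ be the unitary matrix obtained by applying the Gram--Schmidt process to the columns of $\left(\begin{smallmatrix}1&0\\x&I\end{smallmatrix}\right)$. The map $\Phi(x,T):=U_xTU_x^*$ is smooth on $\C^{d-1}\times\mathcal T_z$. It is injective: $\lambda$ is the eigenvalue of $\Phi(x,T)$ nearest to $z$, it is simple, and its eigenvector $\binom1x$ determines $x$, hence $T$. By Remark \ref{null}, almost every matrix lies in the image of $\Phi$.

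Up to the isometry $A\mapsto U_x^*AU_x$, the derivative of $\Phi$ in the direction $(\dot x,\dot T)$ is
\[
\dot T+\Omega T-T\Omega,\qquad\Omega:=U_x^*\dot U_x.
\]
The lower left block of $\Omega$ has the form $L_x\dot x$, with $L_x$ a real linear map depending only on $x$. The lower left block of the derivative is then $(\lambda I-C)L_x\dot x$, while $\dot T$ ranges freely over the other three blocks. So the derivative is block triangular, and the real Jacobian of $\Phi$ is $|\det_\R L_x|\,|\det(\lambda I-C)|^2$. Since $\rho(\Phi(x,T))=\rho(T)$, the claim follows by changing variables and integrating out $x$.
\end{proof}

\subsection{Convexity}

\begin{lem}\label{convex}
If $\phi:\R\to\R$ is even and convex, then $F(M)=\sum_i\phi(s_i(M))$ is a convex function of $M$.
\end{lem}

\begin{proof}
Since $\phi$ is nondecreasing on $[0,\infty)$, the function $\zeta\mapsto\phi(|\zeta|)$ is convex on $\C$. It is therefore enough to check that
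\[
F(M)=\max_{P,Q\text{ unitary}}\sum_i\phi\big(|(PMQ)_{ii}|\big).
\]
The singular value decomposition attains the value $F(M)$. For any $P,Q$, write $PMQ=A\diag(s_j)B$ with $A,B$ unitary. Then $|(PMQ)_{ii}|\le\sum_jp_{ij}s_j$, where the matrix $p_{ij}:=\frac12(|A_{ij}|^2+|B_{ji}|^2)$ is doubly stochastic. By Jensen's inequality, $\sum_i\phi(|(PMQ)_{ii}|)\le\sum_{i,j}p_{ij}\phi(s_j)=F(M)$.
\end{proof}

\subsection{Midpoints of Gaussian vectors}
The idea is that every point of a disk is the midpoint of a chord.

\begin{lem}\label{midpoint}
Let $\xi\in\C^m$ have density $\propto\me^{-\|\xi\|^2}h(|\xi_1|^2,\ldots,|\xi_m|^2)$, where $h:[0,\infty)^m\to(0,\infty)$ is nonincreasing in each variable. Then $\xi=\frac12(G^++G^-)$ for two (dependent) standard complex Gaussian vectors $G^+,G^-$.
\end{lem}

\begin{proof}
Write $\xi_j=\sqrt{a_j}\,\me^{\ii\vartheta_j}$. The $\vartheta_j$ are independent uniform angles, independent of $a=(a_1,\ldots,a_m)$, and $a$ has density $\propto\me^{-\sum_ja_j}h(a)$. Integrating out $a_{j+1},\ldots,a_m$, we see that the conditional density $f_j(t)$ of $a_j$ given $a_1,\ldots,a_{j-1}$ is $\me^{-t}$ times a nonincreasing function of $t$. Its tail therefore satisfies
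\[
S_j(s):=\int_0^\infty f_j(s+t)\,\ud t\le\me^{-s}\int_0^\infty f_j(t)\,\ud t=\me^{-s},\qquad s\ge0,
\]
so that $b_j:=-\log S_j(a_j)\ge a_j$. Given $a_1,\ldots,a_{j-1}$, which determine $b_1,\ldots,b_{j-1}$, the variable $S_j(a_j)$ is uniform on $(0,1)$. Hence the $b_j$ are independent exponential variables of mean one. Set
\[
G_j^\pm:=\me^{\ii\vartheta_j}\left(\sqrt{a_j}\pm\ii\sqrt{b_j-a_j}\right).
\]
Then $\xi=\frac12(G^++G^-)$. For either sign we have $|G^\pm_j|^2=b_j$, and given $a$, the arguments of $G_1^\pm,\ldots,G_m^\pm$ are independent and uniform. Thus $G^\pm$ is a standard complex Gaussian vector.
\end{proof}

\end{document}
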